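\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathscr{H}}
\newcommand{\nsH}{\check{\mathscr{H}}}
\newcommand{\eps}{\check{\epsilon}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\tsr}{\otimes}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tV}{\tilde{V}}
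\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Cat}{Cat}

\begin{document}

\title{The irreducibles of the nonstandard Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible representations of the nonstandard Hecke algebra $\nsH_r$ over $\QQ(u)$ for every $r$, extending Blasiak's result for shapes with two rows. The algebra turns out to be split only for $r\le 7$. For $r\ge5$ we also classify the irreducibles of every specialization in characteristic zero at which $u^2$ is not a root of unity of order at most $4$, and we determine exactly which specializations in characteristic zero are semisimple.
\end{abstract}
\maketitle

\section{Introduction}

Write $\HH_r$ for the Hecke algebra of the symmetric group $\mathcal S_r$ over $\bA=\ZZ[u,u^{-1}]$, with standard generators $T_1,\dots,T_{r-1}$, and let $K=\QQ(u)$. Put $C'_i=T_i+u^{-1}$ and $C_i=T_i-u$. The elements
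\[
\sP_i=C'_i\tsr C'_i+C_i\tsr C_i,\qquad 1\le i\le r-1,
\]
generate a subalgebra $\nsH_r$ of $\HH_r\tsr\HH_r$, the nonstandard Hecke algebra. It comes from the approach of Mulmuley and Sohoni to the Kronecker problem, developed in \cite{BMS}. That approach has two steps. One first decomposes the tensor product $M_\lambda\tsr M_\mu$ of two $K\HH_r$-irreducibles over $K\nsH_r$, and then decomposes the summands at $u=1$.

The first step requires the irreducibles of $K\nsH_r$. For $r\le4$ they are described in \cite[\S11]{BMS}. Blasiak \cite[Theorem 5.1]{B2} found those of the nonstandard Temperley--Lieb quotient, which governs the case where $\lambda$ and $\mu$ have at most two rows. He posed the general case as a problem, and suggested that $K\nsH_r$ is always split semisimple \cite[\S1, \S4.4]{B2}.

Our main result, Theorem~\ref{t main}, solves this problem. It lists the irreducibles of $K\nsH_r$ and decomposes every $M_\lambda\tsr M_\mu$; all multiplicities are $0$ or $1$. Products of two hooks decompose as they would for an orthogonal group, and can have many summands. A product of two distinct self-conjugate shapes is irreducible but not absolutely irreducible, so $K\nsH_r$ fails to be split for every $r\ge8$.

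The proof also works after specializing $u$ to a nonzero element $q$ of a field of characteristic zero. For $r\ge5$ we obtain the irreducibles whenever $q^2$ is not a root of unity of order at most $4$, whether or not the Hecke algebra is semisimple (Theorem~\ref{t special}). We do the same for the algebras $\nsH_r^{(k)}\subseteq\HH_r^{\tsr k}$ of \cite{B1}, whose irreducibles were found there for $r=3$ (Theorem~\ref{t higher}). For $r\ge5$ and $k\ge2$, the specialization of $\nsH_r^{(k)}$ is semisimple exactly when $q^{2j}\ne1$ for $1\le j\le r$ (Theorem~\ref{t semisimple}). We do not classify the irreducibles when $q^2$ has order $2$, $3$ or $4$, and we do not address the second step of the Kronecker problem.

The starting point is that $\sP_i$ is an affine function of $\sigma_i\tsr\sigma_i$ for an involution $\sigma_i\in K\HH_r$; this restates the Hopf structure on $K\HH_2$ from \cite[\S2]{B1}. So the problem concerns tensor products of representations of the group generated by the $\sigma_i$. We compute the Zariski closure of this group in all the irreducibles of the Hecke algebra at once (Theorem~\ref{t closure}).

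Several earlier results are close to this computation. Doty and Giaquinto \cite{DG} studied the same involutions, and proved that they generate a dense subgroup of the orthogonal group of the reflection representation, under some restrictions on $q$. Closures of the braid group in Hecke algebra representations were determined by Freedman, Larsen and Wang \cite{FLW} and by Marin \cite{M1}. The closest result is Marin's description \cite{M2} of the Lie subalgebra of $\QQ\mathcal S_r$ generated by the commutators of transpositions. It has the same simple factors as our group has for generic $q$, so the generic case of Theorem~\ref{t closure} is a deformation of his result. Our proof does not use these results. It reduces to $r=5$ by a matrix unit argument of the kind used for root graded and quasiclassical Lie algebras \cite{ABG,BZ}.

Sections \ref{s notation}--\ref{s nonstandard} fix notation, prove two lemmas on Hecke algebra modules, and construct the modules that appear in the classification. The main theorem is stated and proved in \S\ref{s main}. Section~\ref{s higher} treats $\nsH_r^{(k)}$ and semisimplicity, and \S\ref{s dimension} gives the dimension of $K\nsH_r$.

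\section{Partitions and parameters}\label{s notation}

Throughout, $r\ge2$. For a partition $\lambda\vdash r$, we write $\lambda'$ for its conjugate and $f_\lambda$ for the number of standard Young tableaux of shape $\lambda$. A \emph{hook} is a partition $(r-a,1^a)$. The content of the square $x=(i,j)$ is $\ct(x)=j-i$, and $Q^T$ is the transpose of a tableau $Q$.

Let $[m]=(u^m-u^{-m})/(u-u^{-1})$. A self-conjugate $\lambda\vdash r$ is determined by its diagonal hook lengths $h_1>\dots>h_\delta$, which can be any distinct odd numbers with sum $r$. Put
\[
\varepsilon_\lambda=(-1)^{(r-\delta)/2},\qquad c_\lambda=\varepsilon_\lambda[h_1]\cdots[h_\delta].
\]

The letter $F$ denotes an algebraically closed field of characteristic zero, made into an $\bA$-algebra by $u\mapsto q\in F^\times$. We write $F\HH_r=F\tsr_\bA\HH_r$, and similarly for other algebras and for $K$. Let $e\in\{1,2,\dots,\infty\}$ be the multiplicative order of $q^2$. If $e>1$, then $[m]$ vanishes in $F$ exactly when $e$ divides $m$. The \emph{generic case} is $(F,q)=(\overline K,u)$.

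We use the following standard facts on algebraic groups in characteristic zero \cite[\S2, \S7]{Bo}. A group generated by connected closed subgroups is closed and connected, and its Lie algebra is generated by theirs. A connected group has the same invariant subspaces as its Lie algebra, and connected closed subgroups are determined by their Lie algebras.

\section{Involutions in the Hecke algebra $\HH_r$}\label{s hecke}

\subsection{The Hecke algebra}
The $T_i$ satisfy the braid relations and $(T_i-u)(T_i+u^{-1})=0$. Modules are finite-dimensional left modules. Let $\theta$ be the automorphism $T_i\mapsto-T_i^{-1}$, and let $*$ be the anti-automorphism that fixes each $T_i$. The following facts can be found in \cite{GP,Mathas}.

\begin{itemize}
\item[(H1)] The algebra $K\HH_r$ is split semisimple, and its irreducibles are the Specht modules $M_\lambda$. Twisting by $\theta$ conjugates $\lambda$. Restriction and induction follow the rules for symmetric groups. If $e>1$, then $F\HH_r$ is semisimple if and only if $e>r$, and in that case the same statements hold for the specialized Specht modules, again written $M_\lambda$.
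\item[(H2)] Every irreducible over $K$ or $F$ has a nondegenerate symmetric form $\langle\,,\rangle$ for which $h^*$ is the adjoint of $h$. Every irreducible over $F$ is a composition factor of a specialized Specht module. The composition factors of the specialization of an $\bA$-free module depend only on its extension to $K$.
\item[(H3)] If $e$ divides no hook length of $\lambda$, then $M_\lambda$ stays irreducible over $F$, and $\End(M_\lambda)$ is a block of $F\HH_r$.
\end{itemize}

Conjugation by $T_aT_{a+1}\cdots T_t$ sends $T_i$ to $T_{i+1}$ for $a\le i<t$ and fixes $T_i$ for $i\le a-2$. So any $m-1$ consecutive generators generate a subalgebra conjugate to $\HH_m$. We call it a \emph{shift} of $\HH_m$, and use the same word for the corresponding elements and subgroups.

\subsection{The group $\Gamma_r$}
Work over $K$, or over $F$ with $e\ne2$, and put
\[
\sigma_i=(C'_i+C_i)/[2].
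\]
This element acts by $1$ where $T_i=u$ and by $-1$ where $T_i=-u^{-1}$. Thus $\sigma_i^2=1$, $\sigma_i^*=\sigma_i$ and $\theta(\sigma_i)=-\sigma_i$. Let $\Gamma=\Gamma_r$ be the group generated by the $\sigma_i$. It spans the Hecke algebra and preserves the forms in (H2).

The sign representation gives a character $\sgn:\sigma_i\mapsto-1$ of $\Gamma$. Its kernel $\Gamma^+$ is generated by the $\sigma_i\sigma_{i+1}$, and spans the subalgebra $F\HH_r^+$ fixed by $\theta$. The $\sigma_i$ are conjugate in the Hecke algebra, so $\Gamma^+$ has determinant $1$ on every Hecke algebra module.

For a $\Gamma$-module $Y$, put $Y^\theta=Y\tsr\sgn$, and call $Y$ \emph{self-associate} if $Y\cong Y^\theta$. Over $F$, Clifford theory gives the following.

\begin{itemize}
\item[(C)] A $\Gamma$-module $Y$ is irreducible if and only if its restriction to $\Gamma^+$ is irreducible, or is a sum $Y^+\oplus Y^-$ of two nonisomorphic irreducibles exchanged by $\sigma_1$. An irreducible $Y$ is self-associate exactly in the second case. The only irreducibles sharing a $\Gamma^+$-constituent with it are $Y$ and $Y^\theta$.
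\end{itemize}

\subsection{Exterior modules}
Let $\tV=\tV_r$ be the free module with basis $\alpha_1,\dots,\alpha_{r-1}$ and symmetric form
\[
\langle\alpha_i,\alpha_i\rangle=[2],\qquad\langle\alpha_i,\alpha_{i+1}\rangle=-1,\qquad\langle\alpha_i,\alpha_j\rangle=0\quad(|i-j|>1).
\]
It is an $\HH_r$-module with $T_ix=ux-\langle\alpha_i,x\rangle\alpha_i$, and $\sigma_i$ acts on it as the reflection in $\alpha_i$. Letting $T_i$ act by $u^{1-a}\Lambda^a(T_i)$ makes $\Lambda^a\tV$ an $\HH_r$-module, on which $\sigma_i$ acts by $\Lambda^a(\sigma_i)$. Over $K$ this module is $M_{(r-a,1^a)}$, as one sees at $u=1$.

The form has determinant $[r]$. Its radical has dimension at most one and is fixed pointwise by $\Gamma$. Let $V$ be the quotient by the radical, and put $n=\dim V$. So $n=r-1$ if $[r]\ne0$, and $n=r-2$ otherwise. We call an irreducible \emph{exterior} if it is a composition factor of some $\Lambda^a\tV$, or equivalently of some $\Lambda^aV$. Over $K$, and over $F$ when $e>r$, the exterior irreducibles are the hooks.

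Suppose that $e\ge5$. Then $F\HH_4$ is semisimple and $M_{(2,2)}$ is its only irreducible that is not exterior. Let $z\in F\HH_4$ be the central idempotent of $M_{(2,2)}$.

\begin{lemma}\label{l exterior}
Let $e\ge5$ and $r\ge4$. An irreducible $F\HH_r$-module $D$ is exterior if and only if $zD=0$.
\end{lemma}

\begin{proof}
The restriction of $\Lambda\tV_r$ to $F\HH_4$ is $\Lambda\tV_4\tsr\Lambda(\tV_4^\perp)$, with trivial action on the second factor. So $z$ kills every exterior module.

Conversely, suppose that $zD=0$. Then every shift of $F\HH_4$ acts on $D$ by a sum of exterior modules. Write $\iota_i$ for contraction with $\alpha_i$. In an exterior algebra, $\sigma_ix=x$ is equivalent to $\iota_ix=0$, and $\sigma_ix=-x$ is equivalent to $\alpha_i\wedge x=0$.

The algebra generated by $\sigma_a$ and $\sigma_{a+1}$ is the product of the endomorphism algebras of the three exterior powers of $F\alpha_a+F\alpha_{a+1}$. So it contains an element $\pi_a$ that acts on them by
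\[
\pi_ax=-\alpha_{a+1}\wedge\iota_ax .
\]
The same formula holds on the exterior modules of any shift of $F\HH_4$ containing $\sigma_a$ and $\sigma_{a+1}$. From $\langle\alpha_a,\alpha_{a+1}\rangle=-1$ we get
\begin{equation}\label{e pi}
\sigma_{a+1}\pi_a=-\pi_a,\qquad\sigma_a(1-\pi_a)=1-\pi_a .
\end{equation}
The operator in the formula commutes with $\iota_{a-1}$ and with $\alpha_{a+2}\wedge{}$. Hence, on $D$, the element $\pi_a$ preserves the $(+1)$-eigenspace of $\sigma_{a-1}$ and the $(-1)$-eigenspace of $\sigma_{a+2}$. It also commutes with $\sigma_i$ for $i\le a-2$ and for $i\ge a+3$.

For $a,b\ge1$ with $a+b\le r$, say that a nonzero $v\in D$ has \emph{type $(a|b)$} if $\sigma_iv=v$ for $i<a$ and $\sigma_iv=-v$ for $a<i<a+b$. Every nonzero vector has type $(1|1)$. Suppose that $v$ has type $(a|b)$ with $t=a+b<r$, and put $w=T_{a+1}\cdots T_tv$. Then $\sigma_iw=w$ for $i<a$, and $\sigma_iw=-w$ for $a+2\le i\le t$. The vectors $\pi_aw$ and $(1-\pi_a)w$ satisfy these equations too, and one of them is nonzero. By \eqref{e pi}, it has type $(a|b+1)$ or $(a+1|b)$.

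By induction, $D$ has a vector of some type $(a|r-a)$. So $D$ is a quotient of the module induced from the product of the trivial representation of $\HH_a$ and the sign representation of $\HH_{r-a}$. Over $K$ that module is a sum of two hooks, by Pieri's rule. Hence $D$ is exterior by (H2).
\end{proof}

\subsection{Self-associate modules}
Let $D$ be a self-associate irreducible of the Hecke algebra. There is a nonzero $J\in\End(D)$, unique up to a scalar, that anticommutes with every $\sigma_i$. Its square is a nonzero scalar, and its adjoint is $\varepsilon J$ for a sign $\varepsilon$. Over $F$ we normalize $J^2=1$; the eigenspaces of $J$ are then $D^+$ and $D^-$.

If $\varepsilon=1$, these eigenspaces are orthogonal and nondegenerate, and we say that $D$ has \emph{orthogonal type}. If $\varepsilon=-1$, they are isotropic and dual to each other, and $D$ has \emph{linear type}.

The next computation belongs to the theory of alternating Hecke algebras; see \cite{Mit,MN}. We include a proof in our normalization.

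\begin{lemma}\label{l constant}
Let $\lambda=\lambda'$. Over $K$, and over $F$ when $e>r$, the sign of $M_\lambda$ is $\varepsilon_\lambda$. Over $K$, one can choose $J=J_\lambda$ with $J_\lambda^2=c_\lambda$.
\end{lemma}

\begin{proof}
Over $F$ we use the orthogonal form of $M_\lambda$ \cite{W}. It has an orthonormal basis $v_Q$ indexed by standard tableaux, and
\[
\sigma_iv_Q=\frac{q^d+q^{-d}}{[2][d]}\,v_Q+b_{|d|}\,v_{s_iQ},\qquad b_d^2=\frac{4[d-1][d+1]}{[2]^2[d]^2}.
\]
Here $d$ is the content of the square of $i+1$ minus that of $i$, and the last term is absent if $|d|=1$. Let $Z$ be the tableau filled row by row, and let $\sgn(Q)$ be the sign of the permutation taking $Z$ to $Q$. Transposition negates $d$, so $J_0v_Q=\sgn(Q)v_{Q^T}$ defines an operator that anticommutes with the $\sigma_i$. Transposing the diagram is a product of $(r-\delta)/2$ transpositions of squares, so $J_0^2=\varepsilon_\lambda$. Since $J_0$ is orthogonal, its adjoint is $\varepsilon_\lambda J_0$.

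Now take the generic case. Let $\beta_Q$ be the product of the $b_{|\ct(x)-\ct(y)|}$ over the pairs of squares $\{x,y\}$ whose entries are ordered differently in $Q$ and in $Z$. The $K$-span of the vectors $\beta_Qv_Q$ is stable under the $\sigma_i$, so it is the module $M_\lambda$ over $K$. The operator $J=\beta_{Z^T}J_0$ sends its generator $v_Z$ into it, and therefore preserves it. We have $J^2=\varepsilon_\lambda\beta_{Z^T}^2$.

The pairs that occur in $\beta_{Z^T}$ are those in which one square is strictly north and strictly east of the other. Transposition permutes these pairs and preserves $|\ct(x)-\ct(y)|$. The fixed pairs are $\{(i,j),(j,i)\}$ with $i<j$. So, modulo squares in $K^\times$,
\[
\beta_{Z^T}^2\equiv\prod_{i=1}^{\delta}\ \prod_{t=1}^{\lambda_i-i}[2t-1][2t+1]\equiv\prod_{i=1}^\delta[h_i].
\]
Rescaling $J$ finishes the proof.
\end{proof}

\section{The nonstandard Hecke algebra $\nsH_r$}\label{s nonstandard}

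\subsection{Definition and specializations}

\begin{definition}[\cite{B1}]
For $k\ge1$, the algebra $\nsH_r^{(k)}$ is the subalgebra of $\HH_r^{\tsr k}$ generated by
\[
\sP_i^{(k)}=\tfrac12\big((C'_i-C_i)^{\tsr k}+(C'_i+C_i)^{\tsr k}\big),\qquad1\le i\le r-1.
\]
\end{definition}

Thus $\nsH_r^{(2)}=\nsH_r$. Since $C'_i-C_i=[2]$, we have $\sP_i^{(k)}=\frac12[2]^k(1+\sigma_i^{\tsr k})$ whenever $[2]$ is invertible. So $K\nsH_r^{(k)}$ is spanned by the $g^{\tsr k}$ with $g\in\Gamma$. The trivial and sign characters of $\Gamma$ give the representations $\eps_+:\sP_i^{(k)}\mapsto[2]^k$ and $\eps_-:\sP_i^{(k)}\mapsto0$, both defined over $\bA$.

A specialization of $\nsH_r^{(k)}$ need not embed in $(F\HH_r)^{\tsr k}$, but this does not affect its irreducibles.

\begin{lemma}\label{l specialize}
We have $\dim_FF\nsH_r^{(k)}=\dim_KK\nsH_r^{(k)}$, and the natural map $\varphi:F\nsH_r^{(k)}\to(F\HH_r)^{\tsr k}$ has nilpotent kernel. If $e\ne2$, the irreducibles of $F\nsH_r^{(k)}$ are the composition factors of the $\Gamma$-modules $D_1\tsr\cdots\tsr D_k$, where the $D_i$ are irreducible $F\HH_r$-modules.
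\end{lemma}

\begin{proof}
The algebras $B=\QQ\tsr\nsH_r^{(k)}\subseteq B'=\QQ\tsr\HH_r^{\tsr k}$ are free of finite rank over the principal ideal domain $\QQ[u,u^{-1}]$. This gives the dimension. If $q$ is transcendental, $\varphi$ is injective. Otherwise let $p$ be its minimal polynomial and put $I=B\cap pB'$. By the Artin--Rees lemma, $I^m\subseteq B\cap p^mB'\subseteq pB$ for large $m$. So the kernel of $B/pB\to B'/pB'$ is nilpotent, and so is the kernel of $\varphi$.

If $e\ne2$, the image of $\varphi$ is the span of the $g^{\tsr k}$. It acts faithfully on $(F\HH_r)^{\tsr k}$, which is filtered by the modules $D_1\tsr\cdots\tsr D_k$.
\end{proof}

\subsection{Products of exterior modules}\label{ss Howe}
Let $(x_t)$ and $(x_t^\vee)$ be dual bases of $V$. For $0\le j\le i\le n-j$, let $W_{i,j}\subseteq\Lambda^iV\tsr\Lambda^jV$ be the common kernel of the operators
\[
\textstyle\sum_t(x_t\wedge{})\tsr\iota_{x_t^\vee}\qquad\text{and}\qquad\sum_t\iota_{x_t}\tsr\iota_{x_t^\vee}.
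\]
This is the representation of $O(V)$ whose diagram has two columns, of lengths $i$ and $j$. In particular, $W_{a,0}=\Lambda^aV$, $W_{0,0}=\eps_+$ and $W_{n,0}=\eps_-$.

Skew Howe duality for the pair $(O_n,\so_4)$ \cite{Howe} says the following. The $W_{i,j}$ are absolutely irreducible and pairwise nonisomorphic. There is a commuting action of $\so_4=\fsl_2\oplus\fsl_2$ on $\Lambda V\tsr\Lambda V$, in which $\Lambda^aV\tsr\Lambda^bV$ is the space of weight $(a-b,a+b-n)$, and
\begin{equation}\label{e Howe}
\Lambda V\tsr\Lambda V\cong\bigoplus_{i,j}W_{i,j}\tsr\big(L(i-j)\boxtimes L(n-i-j)\big).
\end{equation}
Here $L(m)$ is the $\fsl_2$-irreducible of dimension $m+1$. Taking a weight space gives
\begin{equation}\label{e hooks}
\Lambda^aV\tsr\Lambda^bV\cong\bigoplus W_{i,j},
\end{equation}
where the sum is over the $(i,j)$ with $i+j\equiv a+b\pmod2$, $i-j\ge|a-b|$ and $n-i-j\ge|a+b-n|$.

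\subsection{Tensor squares}\label{ss squares}
Let $D$ be an irreducible of the Hecke algebra over $K$ or $F$. Let $\tau$ be the flip of $D\tsr D$, and let $\omega\in S^2D$ be the tensor dual to the form. Write $S'D$ for the kernel of the form on $S^2D$. Then
\begin{equation}\label{e square}
D\tsr D\cong\eps_+\oplus S'D\oplus\Lambda^2D,\qquad D\tsr D^\theta\cong\eps_-\oplus(S'D)^\theta\oplus(\Lambda^2D)^\theta .
\end{equation}

Suppose that $D$ is self-associate, with $J^2=c$. The involutions $\tau$ and $c^{-1}J\tsr J$ commute with each other and with $\Gamma$. They preserve the common kernel of the maps $x\tsr y\mapsto\langle x,y\rangle$ and $x\tsr y\mapsto\langle Jx,y\rangle$. This kernel is a complement to the span of $\omega$ and $(J\tsr1)\omega$. For signs $\eta,\kappa$, let $X^{\eta\kappa}D$ be the part of the kernel on which $\tau=\eta$ and $c^{-1}J\tsr J=\kappa$. Then
\begin{equation}\label{e self square}
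D\tsr D\cong\eps_+\oplus\eps_-\oplus X^{++}D\oplus X^{-+}D\oplus X^{+-}D\oplus X^{--}D .
\end{equation}
The operator $J\tsr1$ gives an isomorphism $(X^{+-}D)^\theta\cong X^{--}D$.

Over $F$, the involution $J\tsr J$ is $1$ on $D^\pm\tsr D^\pm$ and $-1$ on $D^\pm\tsr D^\mp$. So the restrictions to $\Gamma^+$ are as follows.
\begin{equation}\label{e table}
\begin{array}{l|ccc}
&X^{++}D&X^{-+}D&X^{+-}D,\ X^{--}D\\[1mm]\hline
\text{orthogonal type}\rule{0pt}{14pt}&S'D^+\oplus S'D^-&\Lambda^2D^+\oplus\Lambda^2D^-&D^+\tsr D^-\\[1mm]
\text{linear type}&S^2D^+\oplus S^2D^-&\Lambda^2D^+\oplus\Lambda^2D^-&\fsl(D^+)
\end{array}
\end{equation}
In the first two columns, $\sigma_1$ exchanges the two summands.

\section{Irreducibles of $\nsH_r$}\label{s main}

We can now state the main theorem.

\begin{theorem}\label{t main}
Let $r\ge2$ and $n=r-1$. The irreducibles of the semisimple algebra $K\nsH_r$ are the nonzero modules in the following list. The only isomorphisms among them are those indicated.
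\begin{enumerate}
\item $W_{i,j}$, for $0\le j\le i\le n-j$.
\item $M_\lambda\tsr M_\mu$, where $\mu\notin\{\lambda,\lambda'\}$ and $\lambda,\mu$ are not both hooks. The pairs $(\lambda,\mu)$, $(\mu,\lambda)$, $(\lambda',\mu')$ and $(\mu',\lambda')$ give isomorphic modules.
\item $S'M_\lambda$, $\Lambda^2M_\lambda$, $(S'M_\lambda)^\theta$ and $(\Lambda^2M_\lambda)^\theta$, where $\lambda\ne\lambda'$ is not a hook. The shapes $\lambda$ and $\lambda'$ give the same four modules.
\item $X^{\eta\kappa}M_\lambda$, for $\eta,\kappa\in\{+,-\}$, where $\lambda=\lambda'$ is not a hook.
\end{enumerate}
The products $M_\lambda\tsr M_\mu$ not listed in \textup{(2)} decompose into irreducibles by \eqref{e hooks}, \eqref{e square} or \eqref{e self square}.

All these irreducibles are absolutely irreducible, except those in \textup{(2)} with $\lambda$ and $\mu$ both self-conjugate. Such a module has endomorphism algebra $K(\sqrt{c_\lambda c_\mu})$, a quadratic extension of $K$. In particular, $K\nsH_r$ is split if and only if $r\le7$.
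\end{theorem}

The only zero modules in the list are $X^{-+}M_\lambda$, $X^{+-}M_\lambda$ and $X^{--}M_\lambda$ for $\lambda=(2,2)$. We will deduce the theorem from its analogue over $F$.

\begin{theorem}\label{t special}
Let $r\ge5$, $e\ge5$ and $n=\dim V$. The exterior irreducibles of $F\HH_r$ are the $\Lambda^aV$, $0\le a\le n$. The list and the decompositions in Theorem~\ref{t main} hold for $F\nsH_r$, with the irreducibles of $F\HH_r$ in place of the $M_\lambda$, the twist by $\theta$ in place of conjugation, and ``exterior'' in place of ``hook''. There is one change. If both factors of a module $D_1\tsr D_2$ in \textup{(2)} are self-associate, it is replaced by the two eigenspaces of $J_1\tsr J_2$, which are nonisomorphic irreducibles.
\end{theorem}

Both results rest on the computation of a Zariski closure. Let $\mathscr D$ contain one module from each set $\{D,D^\theta\}$ of irreducible $F\HH_r$-modules that are not exterior. For $D\in\mathscr D$, put
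\[
G_D=\begin{cases}SO(D)&\text{if $D$ is not self-associate},\\ SO(D^+)\times SO(D^-)&\text{if $D$ has orthogonal type},\\ SL(D^+)&\text{if $D$ has linear type}.\end{cases}
\]
In the last case $G_D$ acts on $D^-$ by duality. Let $G$ be the Zariski closure of the image of $\Gamma^+$ in $GL(V)\times\prod_{D\in\mathscr D}GL(D)$. It acts on every irreducible of $F\HH_r$.

\begin{theorem}\label{t closure}
If $r\ge5$ and $e\ge5$, then
\[
G=SO(V)\times\prod_{D\in\mathscr D}G_D .
\]
Every $\Gamma^+$-constituent of a module in $\mathscr D$ has dimension at least $5$.
\end{theorem}

\subsection{The cases $r=4$ and $r=5$}
Assume that $e\ge5$ from here through \S\ref{ss closure}. Let $\hat G_r$ be the Zariski closure of $\Gamma_r^+$ in $(F\HH_r)^\times$. Since $F\HH_4$ is semisimple, $\hat G_4$ is a closed subgroup of $SO(\tV_4)\times SO(M_{(2,2)})$.

\begin{proposition}\label{p four}
We have $\hat G_4=L\times Z$, where $L=SO(\tV_4)$ and $Z$ is a closed subgroup of $SO(M_{(2,2)})$. In the generic case, $Z=SO(M_{(2,2)})$.
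\end{proposition}

\begin{proof}
By (C), the group $\Gamma_4^+$ is irreducible on $\tV_4\cong\so(\tV_4)$. So the image of $\hat G_4$ in $SO(\tV_4)$ is finite or is the whole group.

Suppose that it is finite, and put $x=4/[2]^2$. The traces of $\sigma_1\sigma_2$ and $\sigma_1\sigma_2\sigma_3$ on $\tV_4$ are $x-1$ and $2x-3$. The first shows that $x$ is an algebraic integer. The element $\sigma_1\sigma_2\sigma_3$ is orthogonal with determinant $-1$, so its eigenvalues are $-1,\zeta,\zeta^{-1}$ for a root of unity $\zeta$. Thus $x-1=(\zeta+\zeta^{-1})/2$ is an algebraic integer with all conjugates in $[-1,1]$, which forces $x\in\{0,1,2\}$. But $x\ne0$, while $x=1$ means $e=1$ and $x=2$ means $e=4$.

So $\hat G_4$ maps onto $SO(\tV_4)$. As $SO(M_{(2,2)})$ is abelian, the commutator subgroup of $\hat G_4$ is $L\times1$, and this gives the product decomposition. The trace of $\sigma_1\sigma_2$ on $M_{(2,2)}$ is $x-2$. In the generic case this is transcendental, so $Z$ is infinite.
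\end{proof}

Let $M=M_{(3,2)}$, which has dimension $5$. Its hook lengths are at most $4$, and the partitions of $5$ other than $(3,2)$ and $(2,2,1)$ are hooks. By (H2) and (H3),
\[
F\HH_5=\End(M)\times\End(M^\theta)\times B,\qquad F\HH_5^+\cong\End(M)\times B^+,
\]
where all irreducibles of $B$ are exterior and $B^+=B\cap F\HH_5^+$. By Lemma~\ref{l exterior}, the idempotent $z$ and its shift vanish in $B$. We have $\hat G_5\subseteq SO(M)\times B^\times$. Put $S=SO(M)\times1$.

\begin{proposition}\label{p five}
The group $\hat G_5$ contains $S$. It is generated by $S$, $L$ and the shift of $L$.
\end{proposition}

\begin{proof}
The restriction of $M$ to $F\HH_4$ is $\tV_4\oplus M_{(2,2)}$, so $L$ acts on $M$ nontrivially and reducibly. By (C), the group $\hat G_5$ is irreducible on $M$. Under its identity component, $M$ is therefore a sum of irreducibles of equal dimension. This dimension divides $5$ and is not $1$. So the image of $\Lie\hat G_5$ in $\so(M)$ is irreducible. It is then semisimple, and it is simple because $5$ is prime. The simple Lie algebras with an irreducible of dimension $5$ are $\fsl_2$, $\so_5$ and $\fsl_5$. The image properly contains $\Lie L$, so it is $\so(M)$. Hence $\hat G_5$ maps onto $SO(M)$.

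Let $U$ be the kernel of $\hat G_5\to O(V)$. Since $\dim O(V)\le6<\dim SO(M)$, the image of $U$ in the simple group $SO(M)$ is nontrivial. It is normal, so it is all of $SO(M)$. On the other hand, $U$ acts trivially on every irreducible of $B$, so its image in $B^\times$ is unipotent. A sufficiently late term of the derived series of $U$ is therefore $S$.

Elements of $Z$ lie in $1+zF\HH_4$, so their component in $B$ is $1$. Thus $Z\subseteq S$, and the same holds for the shift of $Z$. The closed group generated by $S$, $L$ and the shift of $L$ therefore contains $\hat G_4$ and its shift. It contains every $\sigma_i\sigma_{i+1}$, so it equals $\hat G_5$.
\end{proof}

For $r\ge5$, it follows that $\hat G_r$ is generated by shifts of the connected simple groups $S$ and $L$. So $\hat G_r$ is connected and its Lie algebra is perfect.

\subsection{A lemma on matrix units}

\begin{lemma}\label{l units}
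Let $A$ be a finite-dimensional $F$-algebra with an anti-involution $*$. Let $E_{ij}\in A$, $1\le i,j\le5$, satisfy $E_{ij}E_{kl}=\delta_{jk}E_{il}$ and $E_{ij}^*=E_{ji}$. Put $E_i=E_{ii}$ and $E_0=1-E_1-\dots-E_5$, and let $\fs$ be the span of the $E_{ij}-E_{ji}$. Let $\g$ be a Lie subalgebra of $\{a\in A:a^*=-a\}$ that contains $\fs$. Suppose that $\fs$ generates $\g$ as an ideal, and that $\g$ generates $A$ as a unital algebra. Then $a-a^*\in\g$ for all $a\in E_iAE_j$ with $0\le i,j\le5$ and $i\ne j$.
\end{lemma}

\begin{proof}
For $i\ne j$, put
\[
R_{ij}=\{a\in E_iAE_j:a-a^*\in\g\},\qquad\g_{ij}=\{a-a^*:a\in R_{ij}\}.
\]
The copy of $SO_5$ in $A^\times$ with Lie algebra $\fs$ normalizes $\g$. It contains the $16$ elements $\sum_{i=0}^5d_iE_i$ with $d_i=\pm1$, $d_0=1$ and $d_1\cdots d_5=1$. Conjugation by such an element multiplies $E_iAE_j$ by $d_id_j$. The $15$ characters $d_id_j$ with $i<j$ are distinct and nontrivial. Therefore
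\[
\g=\g_0\oplus\bigoplus_{i<j}\g_{ij},\qquad\g_0\subseteq\bigoplus_iE_iAE_i .
\]
Since $[\g_0,\g_{ij}]\subseteq\g_{ij}$, the Lie subalgebra generated by the $\g_{ij}$ is an ideal. It contains $\fs$, so it is $\g$. Hence the $R_{ij}$ generate $A$ as a unital algebra.

Let $i,j,k$ be distinct, $a\in R_{ij}$ and $b\in R_{jk}$. Then $[a-a^*,b-b^*]=ab-(ab)^*$, so
\begin{equation}\label{e product}
R_{ij}R_{jk}\subseteq R_{ik}.
\end{equation}
Given $i\ne j$, choose $l\notin\{0,i,j\}$. Every $a\in R_{ij}$ can be written as $E_{il}(E_{li}a)$ if $i\ne0$, and as $(aE_{jl})E_{lj}$ if $j\ne0$. So $R_{ij}\subseteq R_{il}R_{lj}$, and three applications of \eqref{e product} give
\begin{equation}\label{e triple}
R_{ij}R_{ji}R_{ij}\subseteq R_{ij}R_{ji}R_{il}R_{lj}\subseteq R_{ij}.
\end{equation}
By \eqref{e product} and \eqref{e triple}, the space
\[
F1+\sum_{i\ne j}R_{ij}+\sum_{i\ne j}R_{ij}R_{ji}
\]
is stable under left multiplication by every $R_{ij}$. So it equals $A$. Multiplying by $E_i$ on the left and by $E_j$ on the right gives $E_iAE_j=R_{ij}$.
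\end{proof}

\subsection{The Zariski closure}\label{ss closure}

\begin{proof}[Proof of Theorem \ref{t closure}]
We first show that $G$ maps onto $SO(V)$. Identify $\so(V)$ with $\Lambda^2V$. The shifts of $L$ show that the image of $\Lie G$ contains each $\alpha_i\wedge\alpha_{i+1}$. This image is stable under $\Gamma$, and for $i<j$,
\[
\sigma_{j+1}(\alpha_i\wedge\alpha_j)=\alpha_i\wedge\alpha_j+\tfrac2{[2]}\,\alpha_i\wedge\alpha_{j+1}.
\]
So it contains every $\alpha_i\wedge\alpha_j$.

Let $A$ be the image of $F\HH_r^+$ in $\prod_{D\in\mathscr D}\End(D)$. By (C), we have $A=\prod_N\End(N)$, where $N$ runs over the $\Gamma^+$-constituents of the modules in $\mathscr D$. The anti-involution $*$ acts on $A$ by taking adjoints. Let $\g\subseteq A$ be the image of $\Lie\hat G_r$. It consists of skew elements, because $g^*g=1$ on $\Gamma$. As $\hat G_r$ is connected, $\g$ is irreducible on each $N$ and generates $A$ as a unital algebra. It is perfect and has a faithful completely reducible module, so it is semisimple.

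By Proposition~\ref{p five}, we have $\Lie\hat G_5=\fs\oplus\fb$, where $\fs=\so(M)$ and $\fb\subseteq B^+$. In particular $\fs\fb=0$. For $1\le j\le r-4$, let $\fs_j,\fb_j\subseteq\g$ be the images of the shifts of $\fs,\fb$ that begin at $\sigma_j$. Together they generate $\g$.

\smallskip\noindent
\emph{Each $\fs_j$ acts nontrivially on each $N$.} Let $E\in F\HH_5^+$ be the identity of the factor $\End(M)$. This factor is generated by $\fs$, so it suffices to show that the shift $E'$ of $E$ beginning at $\sigma_j$ is nonzero on $N$. For $D\in\mathscr D$ we have $zD\ne0$ by Lemma~\ref{l exterior}. Since $z=zE$ and $E'$ is conjugate to $E$, we get $E'D\ne0$. If $D$ is self-associate, then $\sigma_j$ commutes with $E'$ and exchanges $D^+$ with $D^-$, so $E'$ is nonzero on both. This proves the claim. It also shows that $N$ contains a copy of $M$, so $\dim N\ge5$.

\smallskip\noindent
\emph{The ideal of $\g$ generated by $\fs_1$ is $\g$.} Let $\fk_j$ be the ideal generated by $\fs_j$, and write $\g=\fk_j\oplus\fk_j'$ as a sum of ideals. Each $N$ is a product $N_1\tsr N_2$, with $\fk_j$ acting on $N_1$ and $\fk'_j$ on $N_2$. Let $t\in\fb_j$ have components $t_1$ and $t_2$, and choose $s\in\fs_j$ that is nonzero on $N$. On $N$ we have
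\[
0=st=st_1\tsr1+s\tsr t_2 .
\]
So $t_2$ is a scalar on $N_2$. It has trace zero, so it vanishes there. This holds for all $N$, hence $t_2=0$. Thus $\fb_j\subseteq\fk_j$.

For $j<r-4$, it follows that $\fk_j$ contains the image of the shift of $\Lie L$ beginning at $\sigma_{j+1}$. That image lies in $\fs_{j+1}\oplus\fb_{j+1}$ and has nonzero projection to the simple algebra $\fs_{j+1}$. Taking brackets gives $\fs_{j+1}\subseteq\fk_j$, so $\fk_{j+1}\subseteq\fk_j$. Therefore $\fk_1$ contains every $\fs_j$ and $\fb_j$, as claimed.

\smallskip
An orthonormal basis of $M$ now gives matrix units $E_{ij}\in A$ that satisfy the hypotheses of Lemma~\ref{l units}. The Lie algebra of skew elements of $A$ is a direct sum. It has a summand $\mathfrak{gl}(D^+)$ for each $D$ of linear type, and a summand $\so(N)$ for each constituent $N$ of the other $D\in\mathscr D$. By the lemma, $\g$ contains the off-diagonal blocks of each summand with respect to $E_0,\dots,E_5$. These blocks generate a nonzero ideal of the summand, contained in its derived algebra. The derived algebra is simple, since $\dim N\ge5$. So $\g$ contains the derived algebra of every summand. As $\g$ is perfect,
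\[
\g=\bigoplus_{D\in\mathscr D}\Lie G_D .
\]

Finally, $\Lie G\subseteq\so(V)\oplus\g$ maps onto both summands. The kernel of the first projection is an ideal of $\g$. It contains $\fs_1$, because $S$ acts trivially on $V$, so it is $\g$. Hence $\Lie G=\so(V)\oplus\g$. The theorem follows because $G$ is connected.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{t special}]
By Lemma~\ref{l specialize}, we must decompose the products $D_1\tsr D_2$ under $\Gamma$. On these products, $\Gamma^+$ and $G$ have the same submodules and the same homomorphisms.

Since $\sigma_1$ is a reflection of $V$, Theorem~\ref{t closure} shows that $\Gamma$ is dense in $O(V)$. So the $\Lambda^aV$ are irreducible. By \S\ref{ss Howe}, the modules in (1) are distinct irreducibles and are the constituents of the products of two exterior modules.

Let $D_1\tsr D_2$ be as in (2). Then $G$ acts on $D_1$ and $D_2$ through different factors of the product in Theorem~\ref{t closure}. So the tensor products of a $G$-constituent of $D_1$ with one of $D_2$ are irreducible and pairwise nonisomorphic. If neither $D_i$ is self-associate, there is one such product. If exactly one is, there are two, exchanged by $\sigma_1$. If both are, there are four, and $\sigma_1$ exchanges the two that lie in each eigenspace of $J_1\tsr J_2$. In each case (C) gives the asserted irreducibles.

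Any one of these $G$-constituents determines the two sets $\{D_i,D_i^\theta\}$, up to order. The stated isomorphisms come from the flip and from $\sgn\tsr\sgn=1$. It remains to compare $D_1\tsr D_2$ with $D_1\tsr D_2^\theta$. They are nonisomorphic by (C) if neither $D_i$ is self-associate. Otherwise they are identified by the stated isomorphisms.

For (3) and (4), let $N$ have dimension at least $5$. The $SO(N)$-modules $N$, $S'N$ and $\Lambda^2N$ are nontrivial, irreducible and pairwise nonisomorphic. So are the seven $SL(N)$-modules given by $N$, $S^2N$, $\Lambda^2N$, their duals, and $\fsl(N)$. Together with \eqref{e table}, (C) and the isomorphism $(X^{+-}D)^\theta\cong X^{--}D$, this shows that the four modules attached to each $D\in\mathscr D$ are distinct irreducibles.

Finally we separate the families. On a module in (1), every $G_D$ acts trivially. On a module in (2), some $G_D$ acts through constituents of $D$. On a module in (3) or (4) attached to $D$, only $G_D$ acts nontrivially, and no constituent of $D$ occurs. The decompositions in \S\ref{ss squares} show that the list is complete.
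\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}]
First take the generic case $F=\overline K$. We claim that the conclusion of Theorem~\ref{t special} holds for $r\le4$ as well, once zero modules are omitted. For $r\le3$ all shapes are hooks and $\Gamma$ is dense in $O(V)$. This is clear for $r=2$, and for $r=3$ the rotation $\sigma_1\sigma_2$ has transcendental trace. For $r=4$, the module $D=M_{(2,2)}$ has linear type, and $G=SO(V)\times GL(D^+)$ by Proposition~\ref{p four}. The preceding proof applies with $G_D=GL(D^+)$. Indeed, $D^\pm$ and $S^2D^\pm$ are four distinct nontrivial characters, while $\Lambda^2D^\pm$ and $\fsl(D^+)$ are zero.

So for every $r$, the faithful module $\bigoplus M_\lambda\tsr M_\mu$ is completely reducible over $\overline K$. Hence $K\nsH_r$ is semisimple, as was known from \cite{BMS}. All the modules listed in Theorem~\ref{t main} are defined over $K$, and isomorphism can be tested over $\overline K$. They remain irreducible over $\overline K$, except for $M_\lambda\tsr M_\mu$ with $\lambda\ne\mu$ both self-conjugate.

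The endomorphism algebra of this module has dimension $2$, so it is spanned by $1$ and $J_\lambda\tsr J_\mu$. By Lemma~\ref{l constant}, it is $K[t]/(t^2-c_\lambda c_\mu)$. Let $h$ be the largest number that is a diagonal hook length of exactly one of $\lambda$ and $\mu$. Since both shapes have size $r$, we have $h\ge3$. Modulo squares, $c_\lambda c_\mu$ is $\pm[h]$ times a product of $[h']$ with $h'<h$. This has a simple zero at a primitive $2h$-th root of unity, so it is not a square. The endomorphism algebra is therefore a field, and the module is irreducible over $K$.

For $r\le7$ there is at most one partition of $r$ into distinct odd parts. For $r\ge8$ there are at least two: $(r-1,1)$ and $(r-3,3)$ if $r$ is even, and $(r)$ and $(r-4,3,1)$ if $r$ is odd. This proves the last statement.
\end{proof}

\begin{example}
For $r=5$, the module $M_{(3,1,1)}\tsr M_{(3,1,1)}$ is the sum of $W_{0,0}$, $W_{4,0}$, $W_{2,0}$, $W_{1,1}$, $W_{3,1}$ and $W_{2,2}$, of dimensions $1,1,6,9,9,10$. For $r=8$, the module $M_{(4,2,1,1)}\tsr M_{(3,3,2)}$ is irreducible of dimension $3780$, with endomorphism field $K(\sqrt{[3][5][7]})$.
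\end{example}

\begin{remark}
Let $K\nsH_{r,d}$ be the quotient of $K\nsH_r$ that acts faithfully on the sum of the $M_\lambda\tsr M_\mu$ for shapes with at most $d$ rows. Its irreducibles are the summands of these products, so Theorem~\ref{t main} gives them for all $d$. The case $d=2$ is \cite[Theorem 5.1]{B2}. The algebra is split exactly when at most one self-conjugate partition of $r$ has at most $d$ rows.
\end{remark}

\section{Higher tensor powers and semisimplicity}\label{s higher}

Let $r\ge5$ and $e\ge5$. The Zariski closure of the image of $\Gamma$ in the product of the groups $GL(D)$, over all irreducibles $D$, is $\tilde G=G\sqcup G\sigma_1$. Conjugation by $\sigma_1$ permutes the irreducible $G$-modules $L_\nu$. As in (C), each fixed $L_\nu$ has two extensions to $\tilde G$, and each exchanged pair induces to one irreducible. These are all the irreducible rational $\tilde G$-modules.

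In the usual integer coordinates, a weight $\nu$ of $G$ has a component $\nu^V$ for $SO(V)$, and a component $\nu^N$ for each of the other factors $SO(N)$ or $SL(N)$. Define
\[
\deg\nu=\max_i|\nu_i^V|+\sum_N\sum_i|\nu_i^N| .
\]
For $SL(N)$ the coordinates are defined only up to a common shift, and we choose the shift that minimizes the inner sum.

\begin{theorem}\label{t higher}
Let $r\ge5$, $e\ge5$ and $k\ge1$. The distinct irreducibles of $F\nsH_r^{(k)}$ are the irreducible rational $\tilde G$-modules that contain some $L_\nu$ with $\deg\nu\le k$.
\end{theorem}

\begin{proof}
Let $Y$ be the direct sum of the irreducibles of $F\HH_r$. By Lemma~\ref{l specialize} and density, we must find the $\tilde G$-constituents of $Y^{\tsr k}$. This module is completely reducible and self-associate. So it contains an irreducible $\tilde G$-module if and only if it contains one of its $G$-constituents.

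The weights of $Y$ have degree at most $1$, and degree is subadditive. Hence every $L_\nu$ in $Y^{\tsr k}$ has $\deg\nu\le k$.

Conversely, let $\nu$ be dominant. Then $\nu^V$ is a sum of $\max_i|\nu^V_i|$ highest weights of constituents of $\Lambda V$. Each $\nu^N$ is a sum of highest weights of constituents of exterior powers of $N$ and $N^*$, whose degrees add up to $\sum_i|\nu_i^N|$. The $G$-module $Y$ contains $\Lambda V$, $N$, $N^*$ and the trivial module. If $\deg\nu\le k$, a tensor product of highest weight vectors therefore generates $L_\nu$ inside $Y^{\tsr k}$.
\end{proof}

\begin{theorem}\label{t semisimple}
Let $r\ge5$ and $k\ge2$, and let $q\in F^\times$ be arbitrary. Then $F\nsH_r^{(k)}$ is semisimple if and only if $e>r$.
\end{theorem}

\begin{proof}
Suppose that $e>r$. Then $F\HH_r$ is semisimple, so the image of the map $\varphi$ in Lemma~\ref{l specialize} acts faithfully on $Y^{\tsr k}$. By Theorem~\ref{t higher}, this image is semisimple of dimension
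\[
2\sum_{\deg\nu\le k}(\dim L_\nu)^2 ,
\]
the sum being over dominant weights. By (H1) and Lemma~\ref{l constant}, the factors of $G$ have the same types and ranks as in the generic case. So this number is $\dim_KK\nsH_r^{(k)}=\dim_FF\nsH_r^{(k)}$. Hence $\varphi$ is injective and the algebra is semisimple.

If $3\le e\le r$, apply the trivial representation to all tensor factors but one. This maps $F\nsH_r^{(k)}$ onto $F\HH_r$, which is not semisimple.

If $e=2$, use the homomorphism $(\eps_+,\eps_-):\nsH_r^{(k)}\to\bA\times\bA$. Its image is $\bA[t]/(t^2-[2]^kt)$. So $F\nsH_r^{(k)}$ maps onto $F[t]/(t^2)$.

If $e=1$, the $\sigma_i$ satisfy the Coxeter relations, so the image of $\varphi$ has dimension at most $r!$. But the irreducibles of $K\nsH_r^{(k)}$ include every $M_\lambda$ and also $W_{1,1}$, so its dimension exceeds $r!$. By Lemma~\ref{l specialize}, the kernel of $\varphi$ is a nonzero nilpotent ideal.
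\end{proof}

\section{An enumerative consequence}\label{s dimension}

Write $\Cat_m=\frac1{m+1}\binom{2m}m$. Let $\rho=\binom{2r-2}{r-1}$, which is the sum of $f_\lambda^2$ over the hooks. For a shape $\lambda$ that is not a hook, put
\[
d_\lambda=\begin{cases}f_\lambda-1&\text{if }\lambda\ne\lambda',\\ 2f_\lambda-4&\text{if $\lambda=\lambda'$ and }\varepsilon_\lambda=1,\\ -2&\text{if $\lambda=\lambda'$ and }\varepsilon_\lambda=-1.\end{cases}
\]

\begin{corollary}
For $r\ge2$,
\[
\dim_KK\nsH_r=\frac{(r!)^2-\rho^2}4-\frac{r!-\rho}2+\Cat_{r-1}\Cat_r-\sum_{\lambda\text{ not a hook}}d_\lambda .
\]
For $r=2,\dots,6$ the values are $2$, $10$, $114$, $2930$ and $118982$.
\end{corollary}

\begin{proof}
We add the squares of the dimensions of the irreducibles over $\overline K$. Let $n=r-1$.

By \eqref{e Howe}, family (1) contributes the dimension of the commutant of $\fsl_2\oplus\fsl_2$ in $\Lambda V\tsr\Lambda V$. Comparing weights shows that this module is the $n$-th tensor power of $(L(1)\boxtimes L(0))\oplus(L(0)\boxtimes L(1))$. Counting invariants in the $2n$-th power and using Vandermonde's identity gives
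\[
\sum_t\binom{2n}{2t}\Cat_t\Cat_{n-t}=\frac{(2n)!}{(n+1)!^2}\sum_t\binom{n+1}t\binom{n+1}{n-t}=\Cat_n\Cat_{n+1}.
\]

In family (2), either four ordered pairs give one irreducible of dimension $f_\lambda f_\mu$, or two ordered pairs give two irreducibles of half that dimension. So each ordered pair contributes $\frac14f_\lambda^2f_\mu^2$. Put $w_\lambda=\frac12$ if $\lambda\ne\lambda'$, and $w_\lambda=\frac14$ otherwise. The total for (2) is
\[
\frac{(r!)^2-\rho^2}4-\sum_{\lambda\text{ not a hook}}w_\lambda f_\lambda^4 .
\]

In family (3), each $\lambda$ contributes $\big(\binom{f_\lambda+1}2-1\big)^2+\binom{f_\lambda}2^2$. In family (4), put $m=f_\lambda/2$. By \eqref{e table}, the dimensions are $m^2+m-2$, $m^2-m$, $m^2$, $m^2$ in orthogonal type, and $m^2+m$, $m^2-m$, $m^2-1$, $m^2-1$ in linear type. In all three cases the contribution of $\lambda$ simplifies to $w_\lambda f_\lambda^4-\frac12f_\lambda^2-d_\lambda$. Adding the contributions gives the formula.
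\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG} B.~Allison, G.~Benkart and Y.~Gao, \emph{Lie algebras graded by the root systems $BC_r$, $r\ge2$}, Mem. Amer. Math. Soc. \textbf{158} (2002), no.~751.

\bibitem{BZ} A.~A.~Baranov and A.~E.~Zalesskii, \emph{Quasiclassical Lie algebras}, J. Algebra \textbf{243} (2001), 264--293.

\bibitem{B1} J.~Blasiak, \emph{Nonstandard braid relations and Chebyshev polynomials}, arXiv:1010.0421.

\bibitem{B2} J.~Blasiak, \emph{Representation theory of the nonstandard Hecke algebra}, arXiv:1201.2209.

\bibitem{BMS} J.~Blasiak, K.~D.~Mulmuley and M.~Sohoni, \emph{Geometric complexity theory IV: nonstandard quantum group for the Kronecker problem}, Mem. Amer. Math. Soc. \textbf{235} (2015), no.~1109; arXiv:cs/0703110.

\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{DG} S.~Doty and A.~Giaquinto, \emph{Schur--Weyl duality for twin groups}, arXiv:2105.12875.

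\bibitem{FLW} M.~H.~Freedman, M.~J.~Larsen and Z.~Wang, \emph{The two-eigenvalue problem and density of Jones representation of braid groups}, Comm. Math. Phys. \textbf{228} (2002), 177--199.

\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{Howe} R.~Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, Israel Math. Conf. Proc. \textbf{8} (1995), 1--182.

\bibitem{M1} I.~Marin, \emph{L'alg\`ebre de Lie des transpositions}, J. Algebra \textbf{310} (2007), 742--774.

\bibitem{M2} I.~Marin, \emph{Infinitesimal Hecke algebras IV}, arXiv:1212.1279.

\bibitem{Mathas} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series \textbf{15}, Amer. Math. Soc., 1999.

\bibitem{MN} A.~Mathas and L.~Neves, \emph{The irreducible characters of the alternating Hecke algebras}, arXiv:1605.02859.

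\bibitem{Mit} H.~Mitsuhashi, \emph{The $q$-analogue of the alternating groups and its representations}, arXiv:math/9912121.

\bibitem{W} H.~Wenzl, \emph{Hecke algebras of type $A_n$ and subfactors}, Invent. Math. \textbf{92} (1988), 349--383.

\end{thebibliography}

\end{document}
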